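\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\TT{\mathbb{T}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cO{\mathcal{M}}
\def\1{\mathbf{1}}
\def\oB{\overline{B}}

\begin{document}
\title[Packing measure in the critical dimension]
{Packing measure of super-Brownian and Fleming-Viot supports in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For super-Brownian motion and the Fleming-Viot process in the plane, we
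determine the packing measure of the closed support for every gauge function,
simultaneously at all positive times. It is zero or infinite according to an
explicit integral test, so there is no exact packing gauge. This settles the
case left open by Le Gall, Perkins and Taylor in 1995. The same test gives the
lower envelope for the mass of small balls around typical points. We also find
the packing measure of the range of super-Brownian motion in its critical
dimension four.
\end{abstract}
\maketitle

\section{Introduction}

Super-Brownian motion and the Fleming-Viot process describe large populations
whose members reproduce at random and move as Brownian motions. The total mass
fluctuates in the first model and is constant in the second. Accounts of both
can be found in Dawson \cite{Daw}, and of the first in Le Gall \cite{LG} and
Perkins \cite{Per}.

In dimension $d\geq2$ the support of super-Brownian motion at a positive time is
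a Lebesgue null set of dimension two. Its exact Hausdorff gauge was found by
Perkins \cite{Per89} for $d\geq3$ and by Le Gall and Perkins \cite{LGP} in the
critical dimension $d=2$. The critical dimension for the range is four, and Le
Gall \cite{LG2} found its Hausdorff gauge for $d\geq4$.

Less is known about the packing measure of Taylor and Tricot \cite{TT}, which is
governed by balls of unusually small mass. For $d\geq3$ and a fixed time, Le
Gall, Perkins and Taylor \cite{LPT} showed that the support has no exact packing
gauge, and found the gauges that separate zero from infinite measure. They left
the case $d=2$ as an open problem. Duquesne \cite{Duq} proved that the range
does have an exact packing gauge for $d\geq5$, and Duhalde and Duquesne
\cite{DD} extended this to general branching mechanisms in high dimensions. To
our knowledge both critical cases have remained open. The closest result in a
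critical dimension is the test of Le Gall and Taylor \cite{LT} for the planar
Brownian path, which concerns gauges $r^2\log(1/r)g(r)$ with $g$ monotone.

The Fleming-Viot process has no branching property, and its support calls for
other methods. Liu and Zhou \cite{LZ} used the lookdown construction of Donnelly
and Kurtz \cite{DK} to cover the population at each dyadic time by small balls
around finitely many recent ancestors. A one-sided modulus of continuity then
carries the covers to all times. In this way they obtained compactness and upper
bounds on Hausdorff dimension for a class of $\Lambda$-Fleming-Viot processes.
For super-Brownian motion such a modulus goes back to Dawson, Iscoe and Perkins
\cite{DIP} and Dawson and Perkins \cite{DP}.

In this paper we apply the scheme of \cite{LZ} to the planar packing problem.
Our first result is an integral test for the packing measure of the support. It
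holds for both processes, for every gauge, and at all positive times outside a
single null set. The second result is the corresponding test for lower
densities. The third is the test for the four-dimensional range.

Two things are added to the scheme. We keep track of the mass of each ancestor's
family, so that a point of the support at an arbitrary time can be detected by a
Laplace functional at a slightly earlier dyadic time. We then show that spatial
averages of Laplace functionals are so concentrated that they can be computed
from the log-Laplace equation at all these dyadic times at once. This step uses
only the martingale problem, which is why the two processes can be treated
together.

Section \ref{s2} introduces packing measure and the integral test. Section
\ref{s3} collects the known facts on the processes and their ancestry. Section
\ref{s4} states the main results and their corollaries, and Section \ref{s5}
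contains the proofs of the theorems.

\section{Packing measure and the integral test}\label{s2}

\subsection{Packing measure}
Write $B(x,r)$ and $\oB(x,r)$ for open and closed balls, and $|A|$ for the
Lebesgue measure of $A$. For a measure $\nu$ put $\nu(f)=\int f\,d\nu$ and
$\nu*f(y)=\int f(y-x)\nu(dx)$. The letters $c$ and $C$ denote positive constants
that may change from line to line, and $A\asymp A'$ means $cA'\leq A\leq CA'$.

A {\it gauge} is a nondecreasing function $\phi:(0,1/e]\to(0,\infty)$ with
$\phi(0+)=0$. No continuity or doubling condition is imposed. The packing
premeasure of $A\subset\RR^d$ is
\[\cP_0^\phi(A)=\lim_{\rho\downarrow0}\ \sup\sum_i\phi(\rho_i),\]
where the supremum is over families of disjoint balls $\oB(x_i,\rho_i)$ with
$x_i\in A$ and $\rho_i\leq\rho$. The {\it packing measure} $\cP^\phi(A)$ is the
infimum of $\sum_n\cP_0^\phi(A_n)$ over countable decompositions
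$A=\bigcup_nA_n$. We need one half of the density theorem of \cite{TT}.

\begin{lemma}\label{density}
Let $\nu$ be a finite Borel measure on $\RR^d$. If
$\liminf_{r\downarrow0}\nu(\oB(x,r))/\phi(r)<\lambda<\infty$ for all $x\in A$,
then the outer $\nu$-measure of $A$ is at most $\lambda\cP^\phi(A)$.
\end{lemma}

\begin{proof}
Let $A'\subset A$. By the Vitali covering theorem for Radon measures
\cite[Theorem 2.8]{Mat}, $\nu$-almost all of $A'$ is covered by disjoint,
arbitrarily small balls $\oB(x_i,\rho_i)$ with $x_i\in A'$ and
$\nu(\oB(x_i,\rho_i))\leq\lambda\phi(\rho_i)$. So the outer measure of $A'$ is
at most $\lambda\cP_0^\phi(A')$. Now sum over a decomposition of $A$.
\end{proof}

\subsection{The integral test}
Given $d$ and a gauge $\phi$, define for $k\geq1$
\[F(k)=e^{dk}\phi(e^{-k}),\qquad F^*(k)=\sup_{l\geq1}\big(F(l)-|k-l|\big),\]
and put
\[I_d(\phi)=\int_1^\infty\frac{F^*(k)}{k^2}\,dk.\]
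Either $F^*\equiv\infty$, or $F^*$ is the least $1$-Lipschitz majorant of $F$.
The next lemma turns each outcome of the test into a choice of scales.

\begin{lemma}\label{scales}
{\rm(a)} If $I_d(\phi)<\infty$, there are integers $K_1<K_2<\cdots$ and numbers
$G_n$ such that $K_n^{3/4}\leq G_n=o(K_n)$, $K_{n+1}-K_n\leq G_n$, $F\leq2G_n$
on $[K_n-3,K_{n+1}]$, and $\sum_nG_n^2/K_n^2<\infty$.

{\rm(b)} If $I_d(\phi)=\infty$, there are positive integers $K_n$ with
$K_{n+1}\geq128K_n$, disjoint nonempty finite index sets $J_n$, and numbers
\[k_j\in[K_n,2K_n),\qquad w_j\in[K_n^{3/4},K_n/5],\qquad j\in J_n,\]
with the following properties. For each $n$ the intervals $(k_j-w_j,k_j+w_j)$,
$j\in J_n$, are disjoint, and $\max_{j\in J_n}w_j/F(k_j)\to0$. The numbers
$q_n=\sum_{j\in J_n}w_j^2/K_n^2$ satisfy $\sum_nq_n=\infty$, and
\begin{equation}\label{doublesum}
\sum_{i,j\in J_n,\ i\neq j}\frac{w_i^2w_j^2}{K_n^2(k_i-k_j)^2}\leq8q_n.
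\end{equation}
\end{lemma}

\begin{proof}
A nonnegative $2$-Lipschitz function $G$ with $\int_1^\infty G(k)k^{-2}dk<\infty$
is $o(k)$. Indeed, if $G(k)\geq\eta k$ with $\eta\leq1$, then
$[k,k+\eta k/4]$ contributes at least $c\eta^2$ to the integral.

(a) Take $G(k)=F^*(k)+k^{3/4}$, $K_1=100$, $G_n=G(K_n)$ and
$K_{n+1}=K_n+\lfloor G_n/4\rfloor$. Then $|G-G_n|\leq G_n/2$ on
$[K_n-3,K_{n+1}]$. Hence $G_n^2/K_n^2\leq C\int_{K_n}^{K_{n+1}}G(k)k^{-2}dk$,
and all the claims follow.

(b) Put $F_1(k)=\min(F(k),k/10)$. Then $\int_1^\infty F_1^*(k)k^{-2}dk=\infty$.
This follows from the first paragraph if $F(k)\geq k/10$ for arbitrarily large
$k$, and otherwise from the fact that $F_1^*=F^*$ for large $k$.

For each integer $p\geq0$ consider the intervals $(l-F_1(l),l+F_1(l))$ with
$l\in[2^p,2^{p+1})$ and $F_1(l)\geq l^{4/5}$. A greedy choice gives a finite
disjoint subfamily such that each of these intervals meets a chosen one of at
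least half its length. Let $k_j$ enumerate the chosen centres for all $p$. Then
\[F_1^*(k)\leq2k^{4/5}+\sum_j2F_1(k_j)\1\{|k-k_j|\leq5F_1(k_j)\}.\]
Since $5F_1(k_j)\leq k_j/2$, we get $\sum_jF_1(k_j)^2/k_j^2=\infty$. Put
$w_j=\eta_jF_1(k_j)$, where $\eta_j\in[k_j^{-1/20},1]$ tends to zero so slowly
that $\sum_jw_j^2/k_j^2=\infty$. The sum still diverges when $p$ is restricted
to a suitable residue class modulo $7$. Let $K_n$ enumerate the numbers $2^p$ in
that class for which some centre was chosen.

It remains to check (\ref{doublesum}). For $j\in J_n$, disjointness gives
\[\sum_{\substack{i\in J_n\setminus\{j\}\\ w_i\leq w_j}}\frac{w_i^2}{(k_i-k_j)^2}
\leq2w_j\sum_{i\in J_n\setminus\{j\}}\int_{k_i-w_i}^{k_i+w_i}\frac{du}{(u-k_j)^2}
\leq2w_j\int_{|u|\geq w_j}\frac{du}{u^2}=4.\]
Multiply by $w_j^2/K_n^2$, sum over $j$ and use symmetry.
\end{proof}

\begin{lemma}\label{zero}
Suppose that $I_d(\phi)<\infty$ and take $K_n,G_n$ from Lemma
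\ref{scales}{\rm(a)}. Let $\nu$ be a finite measure on $\RR^d$ and
$A\subset\RR^d$. Let $U_n^L$ be the union of the balls $B(x,e^{-k}/2)$ over all
$x\in A$ and integers $k\in[K_n,K_{n+1})$ such that
\[\nu(B(x,3e^{-k}))\leq LG_ne^{-dk}.\]
If $\sum_nG_n|U_n^L|<\infty$ for every integer $L\geq1$, then $\cP_0^\phi(A)=0$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and $L\geq2e^{3d}\lambda$. Consider disjoint balls
$\oB(x_i,\rho_i)$ with $x_i\in A$ and $\rho_i\leq\rho$. Those of mass at least
$\lambda\phi(\rho_i)$ contribute at most $\nu(1)/\lambda$ to
$\sum_i\phi(\rho_i)$. For any other ball choose $k$ and $n$ with
$e^{2-k}\leq\rho_i<e^{3-k}$ and $K_n\leq k<K_{n+1}$. Then
$\phi(\rho_i)\leq2e^{3d}G_ne^{-dk}$, so $B(x_i,e^{-k}/2)\subset U_n^L$. These
smaller balls are disjoint. Hence the balls with a given $n$ contribute at most
$CG_n|U_n^L|$. The least $n$ that occurs tends to infinity as $\rho\downarrow0$,
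so $\cP_0^\phi(A)\leq\nu(1)/\lambda$. Let $\lambda\to\infty$.
\end{proof}

\section{The two processes and their ancestry}\label{s3}

\subsection{The martingale problem}
Let $X$ be either super-Brownian motion with branching rate $\gamma>0$, or the
Fleming-Viot process with Brownian motion and resampling rate $\gamma>0$. The
latter is the case $\Lambda=\gamma\delta_0$ of \cite{LZ}. The initial state is
any finite measure in the first case and any probability measure in the second.
Write $S_t$ for the closed support of $X_t$, and $(\cF_t)$ for the usual
filtration of $X$.

Our results do not change when $X$ is multiplied by a constant, and we multiply
it by $2/\gamma$. Then $X$ is a continuous process such that
\[M_t(f)=X_t(f)-X_0(f)-\int_0^tX_s(\tfrac12\Delta f)\,ds,\qquad f\in C_b^2,\]
is a continuous martingale with
\begin{equation}\label{mp}
\langle M(f)\rangle_t=2\int_0^t\big(X_s(f^2)-bX_s(f)^2\big)ds.
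\end{equation}
Here $b=0$ for super-Brownian motion and $b=\gamma/2$ for the Fleming-Viot
process. As usual $M$ extends to a martingale measure, and (\ref{mp}) extends to
predictable integrands; see \cite{Daw}. The variable $\sup_{t\leq T}X_t(1)$ has
moments of all orders.

\subsection{Ancestors and the modulus of continuity}\label{anc}
For fixed $s<t$ the population at time $t$ descends from finitely many ancestors
at time $s$. Let $x_1,\ldots,x_N$ be their positions, and $m_1,\ldots,m_N$ the
masses of their families at time $t$.

For super-Brownian motion these are defined by the historical process. Given
$X_s$, the number $N$ is Poisson with mean $X_s(1)/(t-s)$, and the $m_i$ are
independent exponential variables of mean $t-s$; see \cite[Section III.1]{Per}.

For the Fleming-Viot process they are defined by the lookdown construction. The
families are the blocks of Kingman's coalescent at time $t-s$. The mean time for
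this coalescent to come down to $n$ blocks is $2/(\gamma n)$. Given $N$, the
frequencies $\gamma m_i/2$, in random order, are uniform on the simplex; see
\cite{Kin}.

Put $h(u)=\sqrt{u\log(1/u)}$.

\begin{proposition}\label{modulus}
Let $T>0$. There are a constant $C$ and a random $\theta>0$ such that, almost
surely, the following hold whenever $0\leq s<t\leq T$, $t-s\leq\theta$ and $s$
is a dyadic rational.
\begin{itemize}
\item[(i)] Every point of $S_t$ is within distance $Ch(t-s)$ of $S_s$.
\item[(ii)] If $t$ is also dyadic, then the balls $\oB(x_i,Ch(t-s))$, $i\leq N$,
cover $S_t$, and the $i$th ball has $X_t$-mass at least $m_i$.
\end{itemize}
\end{proposition}

For super-Brownian motion this is contained in the historical modulus of
continuity \cite{DP}, \cite[Section III.1]{Per}. For the Fleming-Viot process,
Theorem 4.1 of \cite{LZ} places every particle of the $i$th family in the $i$th
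ball, which gives (ii) by the portmanteau theorem. Part (i) is Theorem 4.2 of
\cite{LZ}, in the simultaneous form recorded in the proof of Proposition 4.14
there.

\subsection{The total occupation measure}\label{occ}
In this subsection $X$ is super-Brownian motion in $\RR^4$ with
$X_0=m_0\delta_0$. The measure $\cO=\int_0^\infty X_t\,dt$ is finite, and its
support is the {\it range} $\cR=\overline{\bigcup_{t\geq0}S_t}$. Let $\NN_x$ be
the excursion measure from $x$, and $\mathsf G$ the Green operator of Brownian
motion. For bounded $f\geq0$ with bounded support,
$u_f(x)=\NN_x(1-e^{-\cO(f)})$ satisfies
\[\EE e^{-\cO(f)}=e^{-m_0u_f(0)},\qquad u_f+\mathsf G(u_f^2)=\mathsf Gf.\]
We use three standard facts; see \cite{DIP,Dyn,LG,Duq}.

\smallskip\noindent
{\bf(R1)} As $\lambda\uparrow\infty$, $u_{\lambda\1_{B(0,1)}}$ increases to a
radial function $u_\infty$ that is infinite on $B(0,1)$. For $|x|>1$ it solves
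$\frac12\Delta u=u^2$ and is at most $C(|x|-1)^{-2}$.

\smallskip\noindent
{\bf(R2)} (Exit measures.) Fix $y\neq0$. For $0<r<|y|$ there are $\sigma$-fields
$\cG_r$, increasing as $r$ decreases, and $\cG_r$-measurable finite measures
$Y_r$ on $\partial B(y,r)$ such that
$\EE(e^{-\cO(f)}\mid\cG_r)\leq e^{-Y_r(u_f)}$. Equality holds if $f$ vanishes
outside $B(y,r)$.

\smallskip\noindent
{\bf(R3)} (Palm formula.) Let $W$ be a Brownian motion from $0$. Given $W$, let
$(s_i,\nu_i)$ be a Poisson process of intensity $2\,ds\,\NN_{W_s}(\cO\in d\nu)$,
and put $\cO_t^*=\sum_{s_i\leq t}\nu_i$. Then for measurable $\Phi\geq0$,
\[\EE\int\cO(dx)\,\Phi\big(\cO(x+\cdot)\big)
=\int_0^\infty\EE\,\Phi(\cO^*_t+\cO'_t)\,dt.\]
Here, given $W$, the measure $\cO_t'$ is an independent copy of $\cO$ translated
by $W_t$.

\section{Packing properties of the support and the range}\label{s4}

\subsection{Main results}
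In the first two theorems $X$ is super-Brownian motion or the Fleming-Viot
process in $\RR^2$. Throughout, $\phi$ is an arbitrary gauge.

\begin{theorem}\label{th1}
Almost surely, the following holds for all $t>0$.
\begin{itemize}
\item[(i)] If $I_2(\phi)<\infty$, then $\cP^\phi(S_t)=\cP_0^\phi(S_t)=0$.
\item[(ii)] If $I_2(\phi)=\infty$, then $\cP^\phi(A)=\infty$ for every Borel set
$A$ with $X_t(A)>0$. In particular $\cP^\phi(S_t\cap U)=\infty$ for every open
set $U$ that meets $S_t$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
Almost surely, for all $t>0$ and $X_t$-almost every $x$,
\[\liminf_{r\downarrow0}\frac{X_t(\oB(x,r))}{\phi(r)}=
\begin{cases}\infty&\text{if }I_2(\phi)<\infty,\\
0&\text{if }I_2(\phi)=\infty.\end{cases}\]
\end{theorem}

\begin{theorem}\label{th3}
Let $\cR$ be the range of super-Brownian motion in $\RR^4$ started from a point
mass. Almost surely, $\cP^\phi(\cR)=0$ if $I_4(\phi)<\infty$, and
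$\cP^\phi(\cR)=\infty$ if $I_4(\phi)=\infty$.
\end{theorem}

Thus neither the planar supports nor the four-dimensional range have an exact
packing gauge, however irregular the gauge is allowed to be.

\subsection{A corollary and some remarks}
For monotone corrections the test reduces to the series found in \cite{LT} for
the planar Brownian path.

\begin{corollary}
Let $\phi(r)=r^d\log(1/r)g(r)$ with $g$ positive and nondecreasing. Then
$I_d(\phi)<\infty$ if and only if $\sum_ng(2^{-2^n})<\infty$. In particular, for
\[\phi(r)=r^2\log(1/r)\big(\log\log(1/r)\big)^{-\beta}\quad\text{near }0,\]
almost surely every nonempty planar support $S_t$, $t>0$, has packing measure
zero if $\beta>1$ and infinity if $\beta\leq1$.
\end{corollary}

\begin{proof}
Here $F(k)=kg(e^{-k})$, and the series converges if and only if
$\int^\infty g(e^{-k})\,dk/k$ does. If it diverges, use $F^*\geq F$. If it
converges, then $F(k)=o(k)$. For large $k$ only $l\geq k/2$ then matters in the
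definition of $F^*(k)$, and $F^*(k)\leq kg(e^{-k/2})$. The last claim follows
from Theorem \ref{th1}.
\end{proof}

\begin{example}
The majorant cannot be dropped from the test. The function
$F(k)=\sum_n2^ne^{-|k-2^n|}$ comes from a continuous doubling gauge and has
$\int_1^\infty F(k)k^{-2}dk<\infty$. But $F(2^n)\geq2^n$, so $I_d(\phi)=\infty$.
\end{example}

\begin{remark}
The following picture explains the test and is not used in the proofs. At a
typical point $x$, the process $k\mapsto e^{2k}X_t(B(x,e^{-k}))$ resembles a
squared Bessel process of dimension four. Such a process is below $w$ at time
$k$ with probability of order $w^2/k^2$, and then stays at that order for a time
of order $w$. So a gauge that is large at one scale $k$ has the same effect as
one that is large on a window of $F(k)$ scales.
\end{remark}

\section{Proofs of Theorems \ref{th1}-\ref{th3}}\label{s5}

We take $d=2$ until Subsection \ref{sub5}.

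\subsection{Estimates for the log-Laplace equation}
Let $P_t$ and $p_t$ be the semigroup and the density of a planar Brownian motion
$W$. For bounded $f\geq0$ let $v_t=V_tf$ be the mild solution of
\[\partial_tv=\tfrac12\Delta v-v^2,\qquad v_0=f.\]
The map $V_t$ is monotone and is continuous under bounded monotone limits. It
has the scaling property
\[V_t\big(r^{-2}f(\cdot/r)\big)=r^{-2}(V_{t/r^2}f)(\cdot/r),\]
and this scaling preserves $L^1$ norms. By the Feynman-Kac formula, for $s<t$,
\begin{equation}\label{fk}
e^{-\int_s^t\|v_u\|_\infty du}P_{t-s}v_s\leq v_t\leq P_{t-s}v_s.
\end{equation}
If $f\leq g$, then $D_t=V_tg-V_tf$ solves the heat equation with killing rate
$V_tf+V_tg$. Hence $D_t\leq P_{t-s}D_s$ and
\begin{equation}\label{fk2}
\|D_t\|_1=\int(g-f)(x)\,\EE_x\exp\Big(-\int_0^t(V_uf+V_ug)(W_u)\,du\Big)dx.
\end{equation}
We write $\chi_r=r^{-2}\1_{B(0,r)}$.

\begin{lemma}\label{apriori}
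There is an absolute constant $C$ such that, if $f$ vanishes outside $B(0,4r)$,
then $\|V_tf\|_1\leq C(1+r^2/t)$ for all $t>0$, and
$\int|x|^pV_tf(x)\,dx\leq Ct^{p/2}$ for $t\geq r^2$ and $p=1,2$.
\end{lemma}

\begin{proof}
Comparison with constant initial data gives $V_tf\leq1/t$. For $z>0$ put
$\omega(t,z)=2400\,t^2z^{-6}$ and $\sigma=t/z^2$. Then
\[\partial_t\omega-\tfrac12\partial_z^2\omega+\omega^2
=\omega z^{-2}\big(2/\sigma-21+2400\sigma^2\big)\geq0.\]
Compare $V_tf$ with $\omega(t+\eta,\cdot)$ on each half-plane tangent to
$B(0,4r)$, and let $\eta\downarrow0$. This gives
$V_tf(x)\leq2400\,t^2(|x|-4r)^{-6}$ for $|x|>4r$. Integrate the first bound over
$|x|\leq4r+\sqrt t$ and the second over the complement.
\end{proof}

The logarithmic decay in the next lemma is classical; see \cite{GV,BCG}. We need
an error term that is uniform in the initial function.

\begin{lemma}\label{asymp}
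Let $f$ vanish outside $B(0,4)$ and put $\ell(t)=\|V_tf\|_1$. If $k$ exceeds an
absolute constant and $\ell(1)\geq k^{-2}$, then
\[\Big|\frac1{\ell(e^k)}-\frac1{\ell(1)}-\frac k{4\pi}\Big|\leq C\sqrt k\log k,\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
We have $\ell'=-\|v_t\|_2^2$. From (\ref{fk}) and $v_u\leq1/u$ we get
$\ell(t/2)\leq2\ell(t)$, and then
$\|v_t\|_\infty\leq\ell(t/2)/(\pi t)\leq\ell(t)/t$. Therefore
\begin{equation}\label{crude}
0\leq t\,(1/\ell)'(t)=t\,\|v_t/\ell(t)\|_2^2\leq1.
\end{equation}
In particular $1/\ell\leq2k^2$ on $[1,e^k]$. By Lemma \ref{apriori}, for
$t\geq1$ half of the mass of $v_t$ lies in a disc of area $Ct/\ell(t)$. The
Cauchy-Schwarz inequality gives $-\ell'\geq c\ell^3/t$, so
$\ell(t)\leq C(\log t)^{-1/2}$.

Let $k^{20}\leq t\leq e^k$, $s=tk^{-10}$ and $g=P_{t-s}v_s/\ell(s)$. Then
\[\|g-p_{t-s}\|_2\leq\frac{\|\nabla p_{t-s}\|_2}{\ell(s)}\int|x|v_s(x)\,dx
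\leq Ct^{-1}k^2\sqrt s=Ct^{-1/2}k^{-3}.\]
Hence $t\|g\|_2^2=1/(4\pi)+O(k^{-3})$. By (\ref{fk}), $v_t/\ell(t)$ lies between
$e^{-\eta}g$ and $e^\eta g$, where
\[\eta=\int_s^t\|v_u\|_\infty du\leq10\,\ell(s)\log k
\leq\frac{C\log k}{\sqrt{\log t}}.\]
It follows that $|t(1/\ell)'(t)-1/(4\pi)|\leq C\log k/\sqrt{\log t}$; when
$\eta>1$ this is a consequence of (\ref{crude}). Integrate against $dt/t$, using
(\ref{crude}) on $[1,k^{20}]$.
\end{proof}

Fix bounded functions $0\leq g_1\leq g_2$ that vanish outside $B(0,4)$ and
satisfy $0<\|g_1\|_1<\|g_2\|_1$. Put $g_i^{r,w}=w^{-1}r^{-2}g_i(\cdot/r)$. By
(\ref{fk}), $1/\|V_1(g_i/w)\|_1=w/\|g_i\|_1+O(1)$ for $w\geq1$. Suppose that
$k=\log(t/r^2)$ is large and $k^{2/3}\leq w\leq k$. Then scaling and Lemma
\ref{asymp} give
\begin{equation}\label{onescale}
\|V_tg_i^{r,w}\|_1\asymp\frac1k,\qquad
\|V_tg_2^{r,w}-V_tg_1^{r,w}\|_1\asymp\frac w{k^2}.
\end{equation}
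The constants depend on the pair $(g_1,g_2)$, and only four pairs will be used.

\begin{lemma}\label{twoscale}
Let $K$ be large, $K\leq k_1<k_2\leq2K$, $w_1,w_2\in[K^{3/4},K/5]$ and
$k_2-k_1\geq w_2$. Put $r_i=e^{-k_i}$, $f_i=\chi_{r_i}/w_i$ and $\delta=e^{-K}$.
Then
\[w_2\,\|V_\delta(f_1+2f_2)-V_\delta(f_1+f_2)\|_1
\leq\frac{Cw_1^2w_2^2}{K^2(k_2-k_1)^2}.\]
\end{lemma}

\begin{proof}
Let $\EE^i$ refer to $W$ started uniformly on $B(0,r_i)$, and put
$\Phi_i(s,t)=\exp(-2\int_s^tV_uf_i(W_u)\,du)$. By (\ref{fk2}),
\[\|V_tf_i-V_t(f_i/2)\|_1\geq\frac{\pi}{2w_i}\,\EE^i\Phi_i(0,t).\]
So (\ref{onescale}) yields
\[\EE^2\Phi_2(0,r_1^2)\leq\frac{Cw_2^2}{(k_2-k_1)^2},\qquad
\EE^1\Phi_1(0,\delta)\leq\frac{Cw_1^2}{K^2}.\]
Let $\tau=K^{20}r_1^2<\delta$. Since
$\|V_uf_1\|_\infty\leq w_1^{-1}\min(r_1^{-2},u^{-1})$, we have
$\Phi_1(0,\tau)\geq c$. Thus $\EE^1\Phi_1(\tau,\delta)\leq Cw_1^2/K^2$ as well.

By (\ref{fk2}) and monotonicity, the quantity to be estimated is at most
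$\pi\EE^2[\Phi_2(0,r_1^2)\Phi_1(\tau,\delta)]$. Condition on the path up to time
$r_1^2$. The conditional law of $W_\tau$ is within total variation distance
$C(|W_{r_1^2}|+r_1)/\sqrt\tau$ of the law of $W_\tau$ under $\EE^1$. This bound
has mean at most $CK^{-10}$. By the Markov property,
\[\EE^2[\Phi_2(0,r_1^2)\Phi_1(\tau,\delta)]
\leq\EE^2\Phi_2(0,r_1^2)\;\EE^1\Phi_1(\tau,\delta)+CK^{-10}.\]
The last term is absorbed because $w_1^2w_2^2K^{-2}(k_2-k_1)^{-2}\geq K^{-4}$.
\end{proof}

\subsection{From dyadic times to all times}
Fix $0<a<T$. It suffices to prove Theorems \ref{th1} and \ref{th2} for
$t\in[a,T]$. Put $m=1+\sup_{t\leq T}X_t(1)$. For an integer $K$ set
\[\delta=\delta_K=e^{-K},\qquad\Delta_K=2^{-100K},\qquad
\TT_K=\Delta_K\mathbb Z\cap[a/2,T].\]
To $t\in[a,T]$ we attach the dyadic time
\[t_K=\Delta_K(\lfloor t/\Delta_K\rfloor-1)\in(t-2\Delta_K,\,t-\Delta_K].\]
A statement holds {\it eventually} if, almost surely, it holds for all $K$ beyond
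a random threshold that does not depend on the times, points and radii involved.

\begin{lemma}\label{family}
Almost surely $\bigcup_{t\in[a/4,T]}S_t$ is bounded. Eventually,
\[X_{t_K}\big(B(x,\Delta_K^{1/3})\big)\geq\Delta_K^8
\quad\text{for all }t\in[a,T]\text{ and }x\in S_t.\]
\end{lemma}

\begin{proof}
Boundedness follows from Proposition \ref{modulus}, applied on one sufficiently
fine dyadic grid.

Fix $u\in\TT_K$ and consider the families at time $u$ of the ancestors at time
$u-\Delta_K$. We claim that the probability that one of them has mass less than
$\Delta_K^8$ is at most $C\Delta_K^2$. For super-Brownian motion the mean number
of such families is at most $X_0(1)\Delta_K^6$. For the Fleming-Viot process,
Markov's inequality gives $\PP(N>\Delta_K^{-3})\leq C\Delta_K^2$, and given $N$
the probability in question is at most $CN^2\Delta_K^8$. This proves the claim.
By the Borel-Cantelli lemma, eventually there is no such family for any
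$u\in\TT_K$.

Now let $x\in S_t$. By Proposition \ref{modulus}(i), $x$ is within
$Ch(2\Delta_K)$ of a point of $S_{t_K}$. By part (ii), that point lies in a ball
of radius $Ch(\Delta_K)$ and $X_{t_K}$-mass at least $\Delta_K^8$. For large $K$
this ball is contained in $B(x,\Delta_K^{1/3})$.
\end{proof}

\begin{lemma}\label{holder}
There is a finite random variable $H$ such that, for all $s,t\in[a/4,T]$ and all
bounded Lipschitz functions $\xi$,
\[|X_t(\xi)-X_s(\xi)|\leq H(\|\xi\|_\infty+\operatorname{Lip}\xi)|t-s|^{1/10}.\]
Consequently, eventually, for all $t\in[a,T]$, $x\in\RR^2$ and
$r\in[e^{-2K},1]$,
\begin{equation}\label{balls}
\begin{split}
X_t(\oB(x,r))&\leq X_{t_K}(B(x,2r))+r^2,\\
X_{t_K}(\oB(x,r))&\leq X_t(B(x,2r))+r^2.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat X_t(z)$ be the Fourier transform of $X_t$. The increment
$\hat X_t(z)-\hat X_s(z)$ is bounded by $2m$, and its drift part is bounded by
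$m|z|^2|t-s|$. By (\ref{mp}) and Burkholder's inequality, its $L^p$ norm is at
most $C_p(1+|z|)|t-s|^{1/2}$ for every $p\geq2$. Minkowski's inequality and
Kolmogorov's criterion show that $X$ is H\"older continuous of order $1/3$ in
the Sobolev space $H^{-3}(\RR^2)$.

Suppose that $\|\xi\|_\infty+\operatorname{Lip}\xi\leq1$. Multiply $\xi$ by a
smooth cutoff equal to one on the bounded set of Lemma \ref{family}, and mollify
at scale $\rho$. With random constants, this changes the two integrals by
$O(\rho)$ and gives a function of $H^3$ norm $O(\rho^{-2})$. Take
$\rho=|t-s|^{1/9}$ to get the first claim.

For (\ref{balls}) use a $(1/r)$-Lipschitz function between the indicators of the
two balls, and note that $e^{2K}\Delta_K^{1/10}=o(e^{-4K})$.
\end{proof}

The next lemma is the concentration estimate. Its proof and that of Lemma
\ref{energy} use the following inequality for a continuous local martingale $N$
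started at zero:
\begin{equation}\label{expmart}
\PP\big(N_u\geq x\text{ and }\langle N\rangle_u\leq\sigma^2\text{ for some }u\big)
\leq e^{-x^2/(2\sigma^2)}.
\end{equation}

\begin{lemma}\label{average}
Let $0\leq s<t\leq s+\delta_K$. Let $f$ be lower semicontinuous with
$0\leq f\leq e^{600K}\1_{B(0,4e^{-K})}$. Let $\xi(y)$ be a jointly measurable,
$\cF_s$-measurable random function with $|\xi|\leq\1_{B(0,K)}$. If $K$ exceeds a
constant depending only on $b$, then
\[\PP\Big(\Big|\int\xi(y)\big(e^{-X_t*f(y)}-e^{-X_s*V_{t-s}f(y)}\big)dy\Big|
>e^{-K/4}\Big)\leq\exp(-e^{K/4}).\]
\end{lemma}

\begin{proof}
By monotone approximation and Fatou's lemma we may take $f\in C_c^\infty$. Put
$v=Vf$ and $Z_u(y)=X_u*v_{t-u}(y)$ for $s\leq u\leq t$. It\^o's formula and
(\ref{mp}) give
\[de^{-Z_u(y)}=-bZ_u(y)^2e^{-Z_u(y)}du-e^{-Z_u(y)}\int v_{t-u}(y-x)\,M(du,dx).\]
Integrate against $\xi(y)\,dy$. The drift contributes at most $CK^2\delta$ in
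absolute value. By the stochastic Fubini theorem the martingale part is
$N=-\iint g_u(x)M(du,dx)$, where
\[g_u(x)=\int\xi(y)e^{-Z_u(y)}v_{t-u}(y-x)\,dy.\]
The Cauchy-Schwarz inequality gives
\[X_u(g_u^2)\leq\|v_{t-u}\|_1\int_{B(0,K)}Z_u(y)e^{-2Z_u(y)}dy
\leq\pi K^2\|v_{t-u}\|_1.\]
Bound $\|v_u\|_1$ by $\|f\|_1$ for $u\leq e^{-600K}$, and by Lemma \ref{apriori}
for larger $u$. This shows that
$\int_0^\delta\|v_u\|_1du\leq C(\delta+Ke^{-2K})\leq C\delta$. Hence
$\langle N\rangle_t\leq CK^2e^{-K}$. Apply (\ref{expmart}) to $\pm N$ with
$x=e^{-K/4}/2$.
\end{proof}

For each $K$ we shall apply Lemma \ref{average} to a list of quadruples
$(s,t,f,\xi)$ indexed by a deterministic set of size at most $e^{CK}$. By the
Borel-Cantelli lemma, eventually all the corresponding differences are at most
$e^{-K/4}$. We write $o_K$ for an error that is almost surely $O(K^{-p})$ for
every $p$, uniformly over the list.

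\begin{lemma}\label{energy}
There is a finite random variable $\Gamma$ such that, eventually,
$\|X_{t-\delta}*p_{\delta/2}\|_2^2\leq\Gamma K$ for all $t\in\TT_K$.
\end{lemma}

\begin{proof}
Fix an integer $n$ and stop when the total mass exceeds $n$. Let $s=t-\delta$.
For $s-1/K\leq u\leq s$ put $\tau=s-u+\delta/2$ and $Q_u=\|X_u*p_\tau\|_2^2$.
The initial value of $Q$ is at most $n^2K$. Each $X_u*p_\tau(y)$ is a martingale
in $u$. So by (\ref{mp}) the drift of $Q$ is at most
$2n\|p_\tau\|_2^2=n/(2\pi\tau)$, whose integral is at most $nK$. The martingale
part $N$ of $Q$ satisfies
\[\frac{d\langle N\rangle_u}{du}\leq8X_u\big((X_u*p_{2\tau})^2\big)
\leq8\|X_u*p_{2\tau}\|_\infty Q_u\leq C\tau^{-1/2}Q_u^{3/2}.\]
Let $\Gamma\geq2(n^2+n)$ be a constant. If $Q$ reaches $\Gamma K$, then at the
first such time $N\geq\Gamma K/2$ and $\langle N\rangle\leq C\Gamma^{3/2}K$. By
(\ref{expmart}) this has probability at most $e^{-c\sqrt\Gamma K}$. Choose
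$\Gamma=\Gamma(n)$ with $c\sqrt\Gamma\geq100$, and sum over $t\in\TT_K$ and over
$K$. This proves the claim on $\{m\leq n\}$, and $n$ is arbitrary.
\end{proof}

\subsection{The convergent case}
In this subsection $r_k=e^{-k}$. For $t\in\TT_K$ and an integer $w$, let
$\Theta(t,K,w)$ be the set of $y\in B(0,K)$ such that
$X_t(B(y,r_K))\geq\Delta_K^8$ and
\[X_t(B(y,r_k))\leq wr_k^2\quad\text{for some integer }k\in[K,K+w].\]
The point of the next estimate is that a whole window of $w$ scales costs no
more than the single scale in (\ref{onescale}).

\begin{proposition}\label{window}
Eventually $|\Theta(t,K,w)|\leq Cmw/K^2$ for all $t\in\TT_K$ and all integers
$w\in[K^{3/4},K/8]$.
\end{proposition}

\begin{proof}
Put $\rho=e^{-K-2w}$ and $g=\Delta_K^{-8}\1_{B(0,r_K)}$. Then $\chi_\rho\leq g$,
and $\chi_{r_k}\leq g$ for $k\in[K,K+w]$. All these functions are admissible in
Lemma \ref{average}. Define
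\[\Psi(y)=e^{-X_t*\chi_\rho(y)}-e^{-X_t*g(y)}\geq0.\]
By scaling and Lemma \ref{asymp}, $1/\|V_\delta g\|_1$ and
$1/\|V_\delta\chi_\rho\|_1$ equal $K/(4\pi)$ and $(K+4w)/(4\pi)$, respectively,
up to $O(\sqrt K\log K)$. So Lemma \ref{average} with $s=t-\delta$ gives
\begin{equation}\label{psi}
\int_{B(0,K)}\Psi\leq m\|V_\delta g-V_\delta\chi_\rho\|_1+o_K
\leq\frac{Cmw}{K^2}+o_K.
\end{equation}
We show that $|\Theta|$ is bounded by a multiple of this integral, up to $o_K$.

{\it Step 1: two kernel bounds.} Let $r=r_k$ with $k\in[K,K+w]$. By (\ref{fk}),
\begin{equation}\label{k1}
V_{r^2}g\geq V_{r^2}\chi_r\geq e^{-1}P_{r^2}\chi_r.
\end{equation}
Let $\sigma=\rho r$, and note that $r/\rho\geq e^w$. By Lemma \ref{asymp},
$\|V_\sigma\chi_\rho\|_1\leq C/w$. By Lemma \ref{apriori}, the integral of
$V_\sigma\chi_\rho$ outside $B(0,r/2)$ is at most $C\sigma/r^2\leq Ce^{-w}$. For
$|z|<r/2$, Jensen's inequality on $B(z,r/2)$ gives
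\[p_{r^2-\sigma}(x-z)\leq2p_{r^2}(x-z)\leq CP_{r^2}\chi_r(x).\]
Since $V_{r^2}\chi_\rho\leq P_{r^2-\sigma}V_\sigma\chi_\rho$, we conclude that
\begin{equation}\label{k2}
V_{r^2}\chi_\rho\leq\frac{C_1}wP_{r^2}\chi_r+R_k,\qquad
R_k\geq0,\quad\|R_k\|_1\leq Ce^{-w}.
\end{equation}

{\it Step 2: the first scale of low density.} Put $s_k=t-r_k^2$ and
$Z_k=X_{s_k}*P_{r_k^2}\chi_{r_k}$. Let $A_k$ be the set of $y\in B(0,K)$ for
which $k$ is the first integer in $[K,K+w]$ with $Z_k(y)\leq6w$. These sets are
disjoint, and $A_k$ is $\cF_{s_k}$-measurable.

If $y\in\Theta$ lies in no $A_k$, then for some $k$ we have both $Z_k(y)>6w$ and
$X_t*\chi_{r_k}(y)\leq w$. By Lemma \ref{average} and (\ref{k1}), the set of
such $y$ has area at most
\[\sum_ke^w\int_{B(0,K)}\1\{Z_k>6w\}e^{-X_t*\chi_{r_k}}
\leq\sum_ke^w\big(\pi K^2e^{-6w/e}+e^{-K/4}\big)=o_K.\]

{\it Step 3: the area of $\Theta\cap A_k$.} Put $\alpha=X_{s_k}*V_{r_k^2}g$ and
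$\beta=X_{s_k}*V_{r_k^2}\chi_\rho$. On $A_k$ we have
$C_1Z_k/w\leq\min(6C_1,\alpha/2)$ for large $K$, by (\ref{k1}). So (\ref{k2})
gives, on $A_k$,
\[e^{-\beta}-e^{-\alpha}\geq e^{-6C_1}(1-e^{-\alpha/2})-X_{s_k}*R_k
\geq c(1-e^{-\alpha})-X_{s_k}*R_k.\]
On $\Theta$ we have $X_t*g\geq1$. Apply Lemma \ref{average} with $s=s_k$ and
$\xi=\1_{A_k}$, first to go back to time $s_k$ and then to return to time $t$:
\begin{align*}
|\Theta\cap A_k|&\leq C\int_{A_k}(1-e^{-X_t*g})
\leq C\int_{A_k}(1-e^{-\alpha})+o_K\\
&\leq C\int_{A_k}(e^{-\beta}-e^{-\alpha})+o_K\leq C\int_{A_k}\Psi+o_K.
\end{align*}
Sum over $k$ and use (\ref{psi}).
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{th1} and \ref{th2} when $I_2(\phi)<\infty$}]
We apply Lemma \ref{zero} with $\nu=X_t$ and $A=S_t$, where $t\in[a,T]$. Fix
$L$, and put $K=K_n$ and $w=\lceil LG_n\rceil+1$. For large $n$ we have
$w\in[K^{3/4},K/8]$ and $K_{n+1}\leq K+w$.

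Let $x$ and $k$ be as in the definition of $U_n^L$, and let $y\in B(x,r_k/2)$.
For large $n$, Lemma \ref{family} shows that $y\in B(0,K)$ and
$X_{t_K}(B(y,r_K))\geq\Delta_K^8$. By (\ref{balls}),
\[X_{t_K}(B(y,r_k))\leq X_t(B(x,3r_k))+r_k^2\leq wr_k^2.\]
Hence $U_n^L\subset\Theta(t_K,K,w)$. Proposition \ref{window} gives
$G_n|U_n^L|\leq CmLG_n^2/K_n^2$ for large $n$, and this is summable. The null
set involved does not depend on $t$. So $\cP_0^\phi(S_t)=0$ for all $t\in[a,T]$.
By Lemma \ref{density}, the points of $S_t$ with finite lower density form an
$X_t$-null set.
\end{proof}

\subsection{The divergent case}
Suppose that $I_2(\phi)=\infty$, and take $K_n,J_n,k_j,w_j,q_n$ from Lemma
\ref{scales}(b). We now write $r_j=e^{-k_j}$ and $f_j=\chi_{r_j}/w_j$. Given
$t\in[a,T]$ and integers $L,N\geq1$, put $t(n)=t_{K_n}$ and
\[E_j=\{x:X_{t(n)}(B(x,3r_j))\leq Lw_jr_j^2\}\quad(j\in J_n),\qquad
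E^n=\bigcup_{j\in J_n}E_j.\]
After discarding finitely many $n$ we may assume that $t(n)\in\TT_{K_n}$. Define
$\xi_N(x)=\min(1,(N-|x|)^+)$ and
\[\xi_{n+1}(x)=\xi_n(x)\min\big(1,\,e^{2K_n}\operatorname{dist}(x,E^n)\big),
\qquad n\geq N.\]
Thus $\xi_n$ is a smoothed indicator of the points at which no ball of small
mass has been found in stages $N,\ldots,n-1$. It vanishes outside $B(0,K_n)$,
and for large $n$
\[\operatorname{Lip}\xi_n\leq1+\sum_{l<n}e^{2K_l}\leq e^{K_n/20}.\]

The grids are nested, so $t(n)$ determines $t(l)$ for $l<n$. Since
$K_n\geq128K_{n-1}$, we have $\Delta_{K_{n-1}}\geq2\Delta_{K_n}+\delta_{K_n}$,
and therefore $t(l)\leq t(n)-\delta_{K_n}$. Hence $\xi_n$ is
$\cF_{t(n)-\delta_{K_n}}$-measurable, and depends on $t$ only through $t(n)$. So
the pairs $(t(n),\xi_n)$ with $t\in[a,T]$ and $L,N\leq n$ form a list of size at
most $e^{CK_n}$ to which Lemma \ref{average} applies.

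\begin{proposition}\label{block}
Almost surely, for every $\eta>0$ there are an integer $L$ and a number
$\kappa>0$, both random, with the following property. For all large $n$, all
$N\leq n$ and all $t\in[a,T]$,
\[X_t(\xi_n)\geq\eta\quad\text{implies}\quad
X_{t(n)}(\xi_n\1_{E^n})\geq\kappa q_n.\]
\end{proposition}

\begin{proof}
Write $K=K_n$, $\xi=\xi_n$, $\nu=X_{t(n)}$ and $\mu=X_{t(n)-\delta}$. Assume
that $X_t(\xi)\geq\eta$. By Lemma \ref{holder}, $\mu(\xi)\geq\eta/2$ for large
$n$.

{\it Step 1: one scale.} Fix $j\in J_n$, and write $r,w,f$ for $r_j,w_j,f_j$.
Put $g=w^{-1}r^{-2}\1_{B(0,4r)}$. If $\nu*g(y)\leq L$, then $B(y,r)\subset E_j$.
Fubini's theorem and the Lipschitz bound on $\xi$ give
\begin{align}
\frac\pi w\,\nu(\xi\1_{E_j})&\geq\int\xi\,(\nu*f)\,\1\{\nu*g\leq L\}-o_K\notag\\
&\geq\int\xi\,(1-e^{-\nu*f})\big(e^{-\nu*g}-e^{-L/2}e^{-\nu*g/2}\big)-o_K,
\label{twoterms}
\end{align}
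because the last bracket is at most one, and is negative where $\nu*g>L$. By
Lemma \ref{average} and (\ref{onescale}),
\begin{equation}\label{second}
\int\xi\,(1-e^{-\nu*f})e^{-\nu*g/2}\leq\frac{Cmw}{K^2}+o_K.
\end{equation}
Put $v_u=V_u(g+f)$ and $D_u=v_u-V_ug$. Lemma \ref{average} also gives
\begin{equation}\label{first}
\int\xi\,(1-e^{-\nu*f})e^{-\nu*g}
\geq\int\xi\,(\mu*D_\delta)\,e^{-\mu*v_\delta}-o_K.
\end{equation}
By (\ref{onescale}) and Lemma \ref{apriori}, for large $n$,
\[\int\xi\,(\mu*D_\delta)\geq\mu(\xi)\|D_\delta\|_1
-m\operatorname{Lip}\xi\int|x|v_\delta(x)\,dx\geq\frac{c_2\eta w}{K^2}.\]
Next, $D_\delta\leq P_{\delta/2}D_{\delta/2}$ and
$v_\delta\leq P_{\delta/2}v_{\delta/2}$. The Cauchy-Schwarz and Young
inequalities, (\ref{onescale}) and Lemma \ref{energy} yield
\[\int(\mu*D_\delta)(\mu*v_\delta)
\leq\|D_{\delta/2}\|_1\|v_{\delta/2}\|_1\|\mu*p_{\delta/2}\|_2^2
\leq\frac{C_2\Gamma w}{K^2}.\]
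Put $\lambda=2C_2\Gamma/(c_2\eta)$. The set where $\mu*v_\delta>\lambda$
contributes at most $c_2\eta w/(2K^2)$ to $\int\xi\,(\mu*D_\delta)$. So the
integral on the right of (\ref{first}) is at least
$c_2\eta e^{-\lambda}w/(2K^2)$. Compare this with (\ref{second}), and choose $L$
large in terms of $\eta$, $m$ and $\Gamma$ only. Then (\ref{twoterms}) gives
\begin{equation}\label{lower}
\nu(\xi\1_{E_j})\geq\kappa_1w_j^2/K^2
\end{equation}
for large $n$, where $\kappa_1>0$ depends only on $\eta$ and $\Gamma$.

{\it Step 2: two scales.} Let $i,j\in J_n$ with $k_i<k_j$. If $x\in E_i\cap E_j$
and $|y-x|<r_j$, then $\nu*f_i(y)\leq L$ and $\nu*f_j(y)\leq L$. For large $n$
the function $\nu*f_j$ vanishes outside $B(0,K)$. Hence
\begin{align*}
\pi\nu(E_i\cap E_j)&\leq w_j\int(\nu*f_j)\1\{\nu*f_i\leq L,\ \nu*f_j\leq L\}\\
&\leq C(L)w_j\int_{B(0,K)}\big(e^{-\nu*(f_i+f_j)}-e^{-\nu*(f_i+2f_j)}\big)\\
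&\leq\frac{C(L)\,m\,w_i^2w_j^2}{K^2(k_j-k_i)^2}+o_K,
\end{align*}
by Lemmas \ref{average} and \ref{twoscale}. The same argument without $f_i$,
using (\ref{onescale}), gives $\nu(E_j)\leq C(L)mw_j^2/K^2+o_K$. The set $J_n$
has at most $K$ elements and $q_n\geq K^{-1/2}$. So (\ref{doublesum}) shows that
$\sum_{i,j\in J_n}\nu(E_i\cap E_j)\leq C(L)mq_n$ for large $n$.

Finally, by the Cauchy-Schwarz inequality and (\ref{lower}),
\[\nu(\xi\1_{E^n})\geq
\frac{\big(\sum_j\nu(\xi\1_{E_j})\big)^2}{\sum_{i,j}\nu(E_i\cap E_j)}
\geq\frac{\kappa_1^2}{C(L)m}\,q_n.\qedhere\]
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{th1} and \ref{th2} when $I_2(\phi)=\infty$}]
We work on the event of probability one on which the preceding results hold. Fix
$\eta>0$, take $L$ and $\kappa$ from Proposition \ref{block}, and let
$t\in[a,T]$. Let $N$ be so large that $\xi_N=1$ on $S_t$.

Suppose that $X_t(\xi_n)\geq\eta$ for all $n\geq N$. We have
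$\xi_n-\xi_{n+1}\geq\xi_n\1_{E^n}$, and the left side has Lipschitz constant at
most $Ce^{2K_n}$. Lemma \ref{holder} and Proposition \ref{block} give
\[X_t(\xi_n)-X_t(\xi_{n+1})\geq\kappa q_n-e^{-K_n}\]
for large $n$. This is impossible because $\sum_nq_n=\infty$. Hence
$X_t(\xi_n)<\eta$ for some $n$, and so
\[X_t\big(\{x:\operatorname{dist}(x,E^n)\geq e^{-2K_n}
\text{ for all }n\geq N\}\big)\leq\eta.\]
These sets increase with $N$, so their union also has mass at most $\eta$.

Let $x$ lie outside the union. For infinitely many $n$ there are $j\in J_n$ and
$x'\in E_j$ with $|x-x'|<e^{-2K_n}\leq r_j$. By (\ref{balls}),
\[X_t(\oB(x,r_j))\leq X_{t(n)}(B(x',3r_j))+r_j^2\leq(Lw_j+1)r_j^2
=\frac{Lw_j+1}{F(k_j)}\,\phi(r_j).\]
The last fraction tends to zero, so the lower density at $x$ is zero. As $\eta$
is arbitrary, Theorem \ref{th2} follows. Lemma \ref{density} now gives
$X_t(A)\leq\lambda\cP^\phi(A)$ for every Borel set $A$ and every $\lambda>0$.
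This proves Theorem \ref{th1}(ii).
\end{proof}

\subsection{The range in dimension four}\label{sub5}
We use the notation of Subsection \ref{occ}. There is no time parameter to
control, and an ordinary differential equation replaces Lemma \ref{asymp}. The
logarithmic behaviour of its solutions is well known; see \cite{DIP,LGM}.

Let $u(x)=|x|^{-2}z(\log|x|)$ be a positive solution of $\frac12\Delta u=u^2$
for $|x|>1$, with $z$ bounded at infinity. Then $z''-2z'=2z^2$, and boundedness
forces
\[-z'(s)=2\int_s^\infty e^{2(s-\sigma)}z(\sigma)^2\,d\sigma.\]
So $z$ decreases to zero and $-z'\leq z^2$. Inserting the resulting bound
$z(\sigma)^2\geq z(s)^2-2(\sigma-s)z(s)^3$ in the integral, we obtain
\begin{equation}\label{ode}
z^2-z^3\leq-z'\leq z^2.
\end{equation}
By (R1) this applies to $u_\infty$. Thus the corresponding function $z_\infty$
satisfies $z_\infty(s)\leq C/s$ and $-z_\infty'(s)\leq C/s^2$ for large $s$. By
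scaling,
\begin{equation}\label{hit}
\NN_x\big(\cO(B(0,\rho))>0\big)=|x|^{-2}z_\infty\big(\log(|x|/\rho)\big),
\qquad|x|>\rho.
\end{equation}
Let $\tau_\rho$ be the exit time of $W$ from $B(0,\rho)$.

\begin{lemma}\label{spine}
Let $f=w^{-1}r^{-4}\1_{B(0,r)}$ with $w$ large. For $|x|\leq r\leq\rho$,
\[\EE_x\exp\Big(-2\int_0^{\tau_\rho}u_f(W_s)\,ds\Big)
\asymp\Big(\frac w{w+\log(\rho/r)}\Big)^2.\]
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. We have
$u_f\leq\mathsf Gf\leq Cw^{-1}\min(1,|x|^{-2})$, and hence
$u_f\geq\mathsf Gf-Cw^{-2}$. So the function $z$ associated with $u_f$ is
bounded and $z(0)\asymp1/w$. By (\ref{ode}),
\[z(s)\asymp\frac1{w+s},\qquad\int_0^sz=\log\frac{z(0)}{z(s)}+O(1).\]

Let $\psi(|x|)$ be the radial solution of $\frac12\Delta\psi=2u_f\psi$ with
$\psi(0)=1$. It is increasing, and the expectation in the lemma equals
$\psi(|x|)/\psi(\rho)$. Since $u_f\leq C/w$, we have $\psi(1)\leq C$ and
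$\psi'(1)\leq C/w$. For $s\geq0$ the function
$g(s)=\frac d{ds}\log\psi(e^s)\geq0$ solves $g'+g^2+2g=4z$. From $g'+2g\leq4z$
we get $g(s)\leq C/(w+s)$. Integrating the equation for $g$ now gives
$\log\psi(e^s)=2\int_0^sz+O(1)$, which proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th3}}]
Suppose first that $I_4(\phi)<\infty$. Fix $a\in(0,1)$ and $y$ with $|y|\geq a$.
Let $K$ be large, let $w\in[K^{3/4},K/8]$ be an integer, and put $r_k=e^{-k}$
and $\rho=e^{-K-2w}$. Let $\Omega_y$ be the event that
$0<\cO(B(y,r_k))\leq wr_k^4$ for some integer $k\in[K,K+w]$. We claim that
\begin{equation}\label{window4}
\PP(\Omega_y)\leq C(a)\,w/K^2.
\end{equation}
Put $Z_k=r_k^{-2}Y_{r_k}(1)$. By (R2), scaling, rotational symmetry and
(\ref{hit}), there is an absolute constant $c_0>0$ such that
\begin{gather*}
\EE\big(\exp\{-r_k^{-4}\cO(B(y,r_k))\}\mid\cG_{r_k}\big)=e^{-c_0Z_k},\\
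\PP\big(\cO(B(y,\rho))=0\mid\cG_{r_k}\big)\geq e^{-CZ_k/w}.
\end{gather*}
Let $k^*$ be the first integer in $[K,K+w]$ with $Z_{k^*}\leq2w/c_0$, and put
$k^*=\infty$ if there is none. The first formula shows that $Z_K>0$ almost
surely on $\Omega_y$, and that $\PP(\Omega_y,\,k^*=\infty)\leq(w+1)e^{-w}$. The
second formula, applied at $k^*$, gives
\[\PP(Z_K>0,\ k^*<\infty)\leq C\,\PP\big(Z_K>0,\ \cO(B(y,\rho))=0\big).\]
By (R1) and (R2), $\cO(B(y,2r_K))>0$ almost surely on $\{Z_K>0\}$. So by
(\ref{hit}) the last probability is at most
\[m_0|y|^{-2}\Big(z_\infty\Big(\log\frac{|y|}{2r_K}\Big)
-z_\infty\Big(\log\frac{|y|}\rho\Big)\Big)\leq\frac{C(a)w}{K^2}.\]
This proves (\ref{window4}).

Apply Lemma \ref{zero} with $\nu=\cO$ and $A=\cR\cap\{2a\leq|x|\leq1/a\}$. For
large $n$, if $y\in U_n^L$ then $a\leq|y|\leq2/a$, and $\Omega_y$ occurs with
$K=K_n$ and $w=\lceil LG_n\rceil$. By (\ref{window4}) and Fubini's theorem,
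$\EE\sum_nG_n|U_n^L|<\infty$. Hence $\cP_0^\phi(A)=0$ almost surely. Let
$a\downarrow0$ along a sequence. Since $\cP^\phi(\{0\})=0$, we get
$\cP^\phi(\cR)=0$.

Suppose now that $I_4(\phi)=\infty$. Take the scales of Lemma \ref{scales}(b),
discarding finitely many so that all $w_j$ are large. In the setting of (R3) put
$r_j=e^{-k_j}$ and
\[\zeta_j=w_j^{-1}r_j^{-4}\,\cO^*_{\tau_1}(B(0,r_j)).\]
By the exponential formula for Poisson processes and Lemma \ref{spine}, both
$\EE e^{-\zeta_j}$ and $\EE e^{-\zeta_j/2}$ are of order $w_j^2/k_j^2$. Since
\[\EE e^{-\zeta_j}-e^{-L/2}\EE e^{-\zeta_j/2}\leq\PP(\zeta_j\leq L)
\leq e^L\EE e^{-\zeta_j},\]
there is a constant $L$ with $\PP(\zeta_j\leq L)\asymp w_j^2/k_j^2$. Now let
$k_i<k_j$. Use $u_{f+g}\geq\max(u_f,u_g)$, the strong Markov property at
$\tau_{r_i}$, and Lemma \ref{spine} twice. This gives
\[\PP(\zeta_i\leq L,\ \zeta_j\leq L)\leq e^{2L}\EE e^{-\zeta_i-\zeta_j}
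\leq\frac{Cw_j^2}{(k_j-k_i)^2}\,\frac{w_i^2}{k_i^2}.\]
If $i$ and $j$ lie in different sets $J_n$, then $k_j-k_i\geq k_j/2$, so the
bound is at most $C\,\PP(\zeta_i\leq L)\PP(\zeta_j\leq L)$. By
(\ref{doublesum}), the pairs within $J_n$ contribute at most $Cq_n$ in total.
The Kochen-Stone lemma \cite{KS} shows that, with positive probability,
$\zeta_j\leq L$ for infinitely many $j$. Almost surely $\cO^*_{\tau_1}$ charges
none of the spheres $\partial B(0,r_j)$, because its mean measure is absolutely
continuous. As $w_j/F(k_j)\to0$, with positive probability
\begin{equation}\label{germ}
\liminf_{r\downarrow0}\cO^*_{\tau_1}(\oB(0,r))/\phi(r)=0.
\end{equation}

The path $W$ does not return to $0$, and $z_\infty$ tends to zero. So by
(\ref{hit}), for $0<s<t$ the measure $\cO_t^*-\cO_s^*+\cO_t'$ almost surely
vanishes near $0$. Therefore the event (\ref{germ}) is almost surely unchanged
if $\cO^*_{\tau_1}$ is replaced by $\cO^*_s$ or by $\cO^*_t+\cO_t'$. We may
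realize $\nu_i$ as the translate by $W_{s_i}$ of an atom of a homogeneous
Poisson process independent of $W$. Blumenthal's zero-one law for this pair of
processes shows that (\ref{germ}) has probability one. By (R3), almost surely
$\cO$ has lower $\phi$-density zero at $\cO$-almost every point. Since
$\cO(\cR)>0$, Lemma \ref{density} gives $\cP^\phi(\cR)=\infty$.
\end{proof}

\end{document}
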